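\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CP}{\mathcal P}
\newcommand{\CG}{\mathcal G}
\newcommand{\R}{\mathbb R}

\title{The universal part of the phase of de Sitter higher spin gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giombi and Sun summed the one-loop phase over the spectrum of Vasiliev gravity on the sphere. In their regularization it vanishes for the non-minimal theory and is an unexplained fraction for the minimal one. We compute the phase for a general smooth cutoff on the spin, allowing Chan--Paton factors and different reality conditions. The cutoff enters through exactly two constants. What remains is one universal number, the Weyl dimension formula evaluated on the singleton, and this number accounts for the minimal result. In even spacetime dimensions no cutoff removes the phase of both theories. For the real form with a compact spin one gauge group, no cutoff removes both the phase and the dependence on Newton's constant. We also treat quotients of the sphere. In every odd dimension from five on, there are lens spaces of equal volume whose relative phase is nontrivial and independent of the cutoff, even in the theory whose sphere phase was found to vanish.
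\end{abstract}

\tableofcontents

\section{Introduction}

The Euclidean path integral on the sphere is one of the few quantities in de Sitter quantum gravity that can be computed systematically, and its logarithm is expected to give the horizon entropy \cite{GH}. At one loop, however, it is not positive. Polchinski showed that the conformal mode leaves a factor $i^{d+3}$ on $S^{d+1}$ \cite{Pol}. This phase, its value on other saddles and its removal by an observer have been studied in \cite{Mal,IMS,ST,CSTY}.

A massless field of spin $s$ carries an analogous phase $i^{P_s}$ \cite{ADLS,Law}. Giombi and Sun \cite{GS} summed $P_s$ over the spectrum of type A Vasiliev gravity \cite{Vas}, in dimensional regularization and in a character regularization. They obtained
\begin{equation}\label{GS}
P_{\text{n-min}}=0,\qquad P_{\rm min}=-\frac{\sqrt\pi}{2^d\,\Gamma(\frac{d+1}2)\Gamma(2-\frac d2)},
\end{equation}
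and observed that in both cases $P=-\dim G$, where $G$ is the higher spin group. They suggested that the non-minimal theory may admit a state counting interpretation without an observer, and left the meaning of $P_{\rm min}$ open. Higher spin sphere partition functions have since been developed in \cite{ABLM,BL,Let}. To our knowledge \eqref{GS} is still the only evaluation of the total phase, and \cite{ABLM} points out that it is unclear whether the divergent sum has a definite value.

Summing the $P_s$ also presumes that all kinetic terms have the same sign. In de Sitter space this depends on the reality condition. The standard one gives the odd spins the wrong sign, while the one introduced in \cite{CPS} does not; see \cite{LN} for a comparison. With nonabelian Chan--Paton factors, wrong signs cannot be avoided.

In this paper we compute the phase in all these cases, for any smooth cutoff and any $d\ge3$. The result is
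\begin{equation}\label{intro}
P=\frac{\sigma}{2}\,\beta-\dim G_+ .
\end{equation}
Here $\dim G_+$ is the regularized number of positive-norm generators of the higher spin algebra, $\sigma$ is the signature of the Chan--Paton algebra, and $\beta$ depends only on the cutoff and on $d$. Apart from $\beta$ and one similar constant $\alpha$, everything is determined by
\begin{equation}\label{nu}
\nu_d=\frac{\Gamma(\frac d2)}{\Gamma(d)\,\Gamma(2-\frac d2)} .
\end{equation}
This is the dimension of the rank $n$ traceless symmetric tensor of SO$(d+2)$, continued to the singleton weight $n=1-\frac d2$. It vanishes for even $d\geq4$, and equals $\frac14,-\frac1{64},\frac1{512}$ for $d=3,5,7$. The main consequences are the following.
\begin{itemize}
\item The constants $\alpha$ and $\beta$ can take any real values. Setting $\alpha=\beta=0$ gives \eqref{GS}, with $P_{\rm min}=-\nu_d/2$.
\item For every cutoff, $2P_{\rm min}-P_{\text{n-min}}=-\nu_d$. In even spacetime dimensions the two phases are never both trivial.
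\item With the standard reality condition, the non-minimal theory obeys $2P+\dim G=-\nu_d$ for every cutoff. In the scheme of \cite{GS} its phase on $S^4$ is $P=-\frac18$, rather than zero.
\item In every odd dimension $d+1\ge5$, each of the theories has pairs of lens space saddles with equal volume and a nontrivial, cutoff-independent relative phase. For the non-minimal theory of \cite{GS} one such pair in five dimensions has relative phase $i^{8/11}$.
\end{itemize}

We use two physical inputs from the literature, both stated in section \ref{sec:oneloop}. One is the contour prescription of \cite{Pol,IMS}, which is also used in \cite{GS}. The other is the relation between the kinetic terms and the invariant form of the algebra. We do not propose a principle that fixes $\alpha$ and $\beta$, and the cutoff-independent statements above do not need one. Section \ref{sec:phase} treats the sphere and section \ref{sec:quot} its quotients. The longer calculations are in the appendices.

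\section{One-loop partition function of higher spin gravity}\label{sec:oneloop}

The one-loop partition function has the form \cite{ADLS}
\begin{equation}\label{Z}
Z^{(1)}=i^{P}\,G_N^{\frac12\dim G}\times(\text{positive factors}),\qquad i^P\equiv e^{i\pi P/2}.
\end{equation}
We define the phase as in \cite{Pol,IMS}. Real fields are integrated with weight $e^{-(1-i0)S}$, so each negative direction of the quadratic action contributes $-i$. The Faddeev--Popov determinant and the group volume are taken positive. The product of a constant over \emph{all} modes of a tensor field is ultralocal and is dropped.

\subsection{Negative modes}\label{sec:modes}

We need the phase of a Fronsdal field with either overall sign of the action. For the usual sign the answer is known \cite{ADLS,Law}. The following count gives both signs at once, and keeps track of representations.

Let $[n,m]$ be the O$(d+2)$ tensor representation with two rows, and let $\CT_j$ be the space of traceless symmetric tensor fields of rank $j$ on the unit sphere. The standard harmonic decomposition is
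\begin{equation}
\CT_j=\bigoplus_{n\ge j\ge m\ge0}[n,m].
\end{equation}
The Lichnerowicz operator $\Delta_L$ equals $n(n+d)+m(m+d-2)$ on $[n,m]$, and the divergence-free modes are those with $m=j$. A spin $s$ field $\phi$ lies in $\CT_s\oplus\CT_{s-2}$. Its gauge parameter lies in $\CT_{s-1}$, and the parameters that act trivially are the Killing tensors $\CK_s=[s-1,s-1]$. The Fronsdal action \cite{Fr} can be written as
\begin{equation}\label{action}
S_s=\frac12\int\big(\phi\cdot\CG\,\Lambda\,\phi-s\,F\cdot F\big),\qquad \Lambda=\Delta_L-2(s-1)(s+d-2).
\end{equation}
Here $F=\nabla\cdot\phi-\frac{s-1}2\nabla\phi'\in\CT_{s-1}$, with $\phi'$ the trace, and $\phi\cdot\CG\phi=\phi\cdot\phi-\frac{s(s-1)}4\phi'\cdot\phi'$. The form $\CG$ is positive on $\CT_s$. It is negative on $\CT_{s-2}$, where $\phi\cdot\phi=\frac{s(s-1)}{2(d+2s-3)}\phi'\cdot\phi'$. The eigenvalue of $\Lambda$ increases with $n$ and $m$ and vanishes on $[s-1,s-1]$.

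There are four kinds of sectors.
\begin{itemize}
\item $[n,s]$ occurs once, in $\CT_s$. Here $F=0$ and $\Lambda>0$, so $S_s>0$.
\item $[s-2,m]$ occurs once, in $\CT_{s-2}$. Here $F=0$, while $\Lambda$ and $\CG$ are negative, so $S_s>0$.
\item $[n,s-1]$ with $n\ge s$, and $[s-1,m]$ with $m\le s-2$, occur once and are pure gauge.
\item $[n,m]$ with $n\ge s$ and $m\le s-2$ occurs twice, and one combination is pure gauge. If $\Lambda\ne0$, the form $\CG\Lambda$ has a negative direction, and hence so does $S_s$. If $\Lambda=0$, then $S_s=-\frac s2\int F^2$, which is negative on the traceless mode because that mode has nonzero divergence. In either case the gauge-invariant mode is negative.
\end{itemize}
Define
\begin{equation}\label{C}
\CC_s=\bigoplus_{m\le s-1}[s-1,m]\ \oplus\bigoplus_{m\le s-2}[s-2,m].
\end{equation}
By the branching rule, this is the restriction of the O$(d+3)$ representation $[s-1,s-1]\oplus[s-2,s-2]$. Representations and spaces with a negative label are zero. As formal sums of representations, the negative and positive modes of $S_s$ are
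\begin{equation}\label{modes}
\text{negative}=\CT_{s-2}-\CC_s+\CK_s,\qquad \text{positive}=\CT_s-\CT_{s-1}+\CC_s .
\end{equation}
Write $K_s=\dim\CK_s$ and $C_s=\dim\CC_s$. Dropping the complete towers $\CT_j$, we find that the actions $+S_s$ and $-S_s$ give phases $i^{P_s^+}$ and $i^{P_s^-}$ with
\begin{equation}\label{Ppm}
P^+_s=C_s-K_s,\qquad P^-_s=-C_s .
\end{equation}
The first is the $P_s$ of \cite{ADLS,Law,GS}. The second is not simply its negative, since reversing the action also brings in the Killing tensors. The scalar of the theory has $m^2=2(d-2)>0$, so with either sign it contributes only an ultralocal phase.

\subsection{Real forms and kinetic signs}\label{sec:real}

Let $\CA$ be the real associative algebra generated by $so(d+2,\R)$ modulo the annihilator of the singleton. It decomposes as $\CA=\bigoplus_{s\ge1}\CA_s$ with $\CA_s\cong\CK_s$ \cite{East}. It has a trace $\tr$, given by projection on $\CA_1=\R$, and an anti-automorphism $\tau$ equal to $(-1)^{s-1}$ on $\CA_s$. In appendix \ref{app:trace} we show that
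\begin{equation}\label{pos}
\tr X^2>0\qquad\text{for all nonzero }X\in\CA .
\end{equation}

Chan--Paton factors \cite{KV} and reality conditions can be introduced together. Take a real matrix algebra $B$ with an anti-involution $*$, and let $B_e$ and $B_o$ be its $+1$ and $-1$ eigenspaces. The elements of $\CA\otimes B$ that are odd under $\tau\otimes*$ form the Lie algebra
\begin{equation}
\mathfrak g=\bigoplus_{s\ \rm even}\CA_s\otimes B_e\ \oplus\bigoplus_{s\ \rm odd}\CA_s\otimes B_o ,
\end{equation}
with invariant form $\tr\otimes\operatorname{Re}{\rm Tr}$. We label a theory by its spin one gauge algebra $B_o$. Let $(e_+,e_-)$ and $(o_+,o_-)$ be the numbers of positive and negative directions of $\operatorname{Re}{\rm Tr}\,b^2$ on $B_e$ and $B_o$, and set
\begin{equation}
\sigma=e_+-e_-+o_+-o_- .
\end{equation}

The kinetic signs are fixed by the interactions. For canonically normalized fields, consistency at cubic order identifies the invariant form on Killing tensors with a positive multiple of $\sum_s(d+2s-2)(d+2s-4)\int\xi_s\cdot\xi_s$; see \cite{SlT} and appendix G of \cite{ADLS}. A wrong-sign field becomes canonical when it and its gauge parameter are multiplied by $i$. The sign of each kinetic term is therefore the sign of the invariant form on the corresponding Killing tensors. With Chan--Paton factors the action carries an additional matrix trace. By \eqref{pos}, each even spin then has $e_\pm$ fields with action $\pm S_s$, and each odd spin has $o_\pm$ such fields.

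Since $e_++o_+$ counts the Hermitian matrices in $B$, and $o_+$ counts the noncompact generators of $B_o$, the classical series give
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$B_o$ & $B$ & $\sigma$ & $e_+-o_+$\\
\hline
$o(k,l)$ & ${\rm Mat}_{k+l}(\R)$ & $k+l$ & $\frac12[(k-l)^2+k+l]$\\
$u(k,l)$ & ${\rm Mat}_{k+l}(\mathbb C)$ & $0$ & $(k-l)^2$\\
$usp(2k,2l)$ & ${\rm Mat}_{k+l}(\mathbb H)$ & $-2(k+l)$ & $2(k-l)^2-k-l$\\
$gl(k,\R)$ & ${\rm Mat}_k(\R)^{\oplus2}$ & $2k$ & $0$\\
$gl(k,\mathbb H)$ & ${\rm Mat}_k(\mathbb H)^{\oplus2}$ & $-4k$ & $0$\\
$sp(2k,\R)$ & ${\rm Mat}_{2k}(\R)$ & $2k$ & $-k$\\
$o^*(2k)$ & ${\rm Mat}_k(\mathbb H)$ & $-2k$ & $k$\\
\hline
\end{tabular}
\end{center}
All signs are positive only for the minimal theory $o(1)$ and the non-minimal theory $gl(1,\R)$. These are the two cases computed in \cite{GS}. The other non-minimal theory, $u(1)$, has wrong-sign odd spins. This matches the two reality conditions known in four dimensions \cite{CPS,LN}. Multiplying the odd spin fields by $i$ maps one non-minimal action to the other, but it changes the integration contour and the gauge group, so the phases need not agree.

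\section{The total phase}\label{sec:phase}

In this section we sum \eqref{Ppm} over the spectrum with a general cutoff. We then determine how far the answer depends on the cutoff, and interpret the part that does not.

\subsection{General regularization}\label{sec:reg}

A \emph{smooth cutoff} is a family of weights $w_\epsilon(s)$, each decaying faster than any power of $s$, such that
\begin{equation}\label{cutoff}
\lim_{\epsilon\to0}w_\epsilon(s)=1,\qquad |\delta^jw_\epsilon(s)|\le A_j\,s^{-j}\quad(j\ge0).
\end{equation}
Here $\delta f(s)=f(s+1)-f(s)$, and the $A_j$ are independent of $\epsilon$. Examples are $e^{-\epsilon(s+a)}$ and $e^{-\epsilon s^2}$. The regularized sum of $f(s)$ is the finite part of $\sum_{s\ge1}f(s)w_\epsilon(s)$. We allow any linear definition of the finite part that returns the limit $\epsilon\to0$ when the limit exists.

Oscillating sums do not depend on these choices. Let $f$ be a polynomial, and let $|z|=1$ with $z\ne1$. Summing by parts $J=\deg f+2$ times gives
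\begin{equation}\label{parts}
\sum_{s\ge1}z^sfw_\epsilon=\sum_{j=0}^{J-1}\Big(\frac z{1-z}\Big)^{j+1}\delta^j(fw_\epsilon)(1)+\Big(\frac z{1-z}\Big)^{J}\sum_{s\ge1}z^s\,\delta^J(fw_\epsilon)(s).
\end{equation}
By \eqref{cutoff} and the Leibniz rule, $\delta^J(fw_\epsilon)$ is $O(s^{-2})$ uniformly in $\epsilon$, and it tends pointwise to $\delta^Jf=0$. The last sum therefore tends to zero, and the remaining terms have a limit independent of $w$. Taking $w=q^s$ shows that this limit is the Abel sum.

Both $K_s$ and $C_s$ are polynomials in $s$ (appendix \ref{app:dim}). Their alternating sums are thus universal, and we find
\begin{equation}\label{alt}
\sum_{s\ge1}(-1)^sC_s=0,\qquad \sum_{s\ge1}(-1)^sK_s=\nu_d .
\end{equation}
The first sum telescopes. Indeed, by \eqref{C},
\begin{equation}\label{tele}
\sum_{s\ge1}C_sx^s=x(1+x)\sum_{m\ge0}\dim[m,m]_{{\rm O}(d+3)}\,x^m ,
\end{equation}
and the last series has no pole at $x=-1$. The second sum is computed in appendix \ref{app:alt}. As a check, on $S^4$ we have $K_s=\frac13s(4s^2-1)$ and $C_s=\frac13s^3(s^2+2)$. The Abel sums of $(-1)^ss$, $(-1)^ss^3$ and $(-1)^ss^5$ are $-\frac14$, $\frac18$ and $-\frac14$, which reproduces \eqref{alt} with $\nu_3=\frac14$.

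The cutoff can now enter only through the two non-oscillating sums
\begin{equation}
\alpha=\sum_{s\ge1}K_s,\qquad \beta=\sum_{s\ge1}C_s .
\end{equation}
By \eqref{alt}, the even and odd spins each contribute $\beta/2$ to the second, and they contribute $(\alpha\pm\nu_d)/2$ to the first. Adding up \eqref{Ppm} with the multiplicities of section \ref{sec:real}, we obtain our main formula
\begin{equation}\label{main}
\boxed{\ P=\frac\sigma2\,\beta-\dim G_+,\qquad \dim G_\pm=\frac{e_\pm+o_\pm}2\,\alpha+\frac{e_\pm-o_\pm}2\,\nu_d\ }
\end{equation}
where $\dim G_\pm$ counts the generators of positive or negative norm, and $\dim G=\dim G_++\dim G_-$.

\subsection{Dependence on the cutoff}\label{sec:dep}

There is no further hidden constraint on $\alpha$ and $\beta$. Take
\begin{equation}
w_\epsilon(s)=e^{-\epsilon s}\big(1+x\,\epsilon^{2d-2}+x'\epsilon^{2d}\big),
\end{equation}
and let the finite part be the constant term in $\epsilon$. The polynomials $K_s$ and $C_s$ have degrees $2d-3$ and $2d-1$, so their sums have poles of order $2d-2$ and $2d$. Hence $x$ can be used to give $\alpha$ any value, and $x'$ then does the same for $\beta$. A linear combination of phases and dimensions is independent of the cutoff exactly when $\alpha$ and $\beta$ cancel in it, and it is then a multiple of $\nu_d$.

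One of the schemes in \cite{GS} takes $w=q^s$ and keeps the constant term in the expansion in $q-1$. Any polynomial $f$ is a combination of the binomials $\binom{s+j}j$, so $\sum_{s\ge0}f(s)q^s$ is a combination of $(1-q)^{-j-1}$ and has no constant term. Since $K_s$ and $C_s$ vanish at $s=0$, this scheme has $\alpha=\beta=0$. Dimensional regularization gives the same values \cite{GS}. In these schemes
\begin{equation}\label{zero}
P=-\dim G_+=-\tfrac12(e_+-o_+)\,\nu_d .
\end{equation}
For $o(1)$ and $gl(1,\R)$ this is \eqref{GS}, by the duplication formula. It also shows that the relation $P=-\dim G$ found there relies on the absence of negative-norm generators. If the spin one gauge algebra is compact, then $o_+=0$ and $e_+\ge1$, so $P\ne0$ in every even spacetime dimension. For example, the $u(k)$ theory on $S^4$ has $P=-k^2/8$.

We now turn to the statements that hold for every cutoff. For the three theories without Chan--Paton factors, \eqref{main} reads
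\begin{equation}
P_{o(1)}=\tfrac12(\beta-\alpha-\nu_d),\qquad P_{gl(1,\R)}=\beta-\alpha,\qquad P_{u(1)}=-\tfrac12(\alpha+\nu_d).
\end{equation}
The two theories with positive kinetic terms therefore satisfy
\begin{equation}\label{nogo1}
2P_{o(1)}-P_{gl(1,\R)}=-\nu_d .
\end{equation}
For odd $d$ we have $0<|\nu_d|\le\frac14$, so no cutoff makes both phases trivial, or even both real.

For the unitary series $\sigma=0$, and $\beta$ drops out. The identity $P=-\dim G_+$ then holds for every cutoff, and
\begin{equation}\label{nogo2}
u(k,l):\qquad 2P+\dim G=-(\dim G_+-\dim G_-)=-(k-l)^2\,\nu_d .
\end{equation}
By \eqref{modes}, the left side is the number of positive modes of the action minus the number of negative ones, with ultralocal terms removed. So \eqref{nogo2} says that the signature of the action is minus the signature of the higher spin algebra, and that both are finite. For $u(1)$, \eqref{Z} becomes
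\begin{equation}
Z^{(1)}=e^{-i\pi\nu_d/4}\,(-iG_N)^{\alpha/2}\times(\text{positive factors}).
\end{equation}
The ambiguous part of the phase is tied to the power of $G_N$. Any cutoff that removes the $G_N$ dependence leaves the phase $e^{-i\pi\nu_d/4}$, which is $e^{-i\pi/16}$ on $S^4$.

\subsection{The singleton dimension}

The second sum in \eqref{alt} is the value at $g=1$ of a character identity. Let $\chi_m(g)$ be the character of $[m,m]$. Let $h_n(g)$ be the Weyl character formula for $[n,0]$, which makes sense for any real $n$. In appendix \ref{app:alt} we show that, for generic $g\in{\rm SO}(d+2)$,
\begin{equation}\label{FS}
\sum_{s\ge1}(-1)^s\chi_{s-1}(g)=h_{1-d/2}(g^2).
\end{equation}
The weight $1-\frac d2$ is that of the singleton. Expressions for the adjoint character in terms of singleton characters, symmetrized over the Cartan variables, were found in \cite{BBJ}. The property that matters here is that the alternating sum stays finite as $g\to1$.

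For an ordinary representation $V$, the function $\chi_V(g^2)$ is the character of ${\rm Sym}^2V$ minus that of $\Lambda^2V$. Equation \eqref{FS} says that the even and odd spin generators differ in the same way as symmetric and antisymmetric matrices of size $\nu_d$. The dimension $\frac12(\alpha+\nu_d)$ of the minimal algebra is the analog of $\frac12(\nu^2+\nu)$, and $P_{\rm min}$ in \eqref{GS} is minus the linear term. In the $gl(1,\R)$ theory the odd spins supply the same term with the opposite sign, which is why it cancels there. For a true matrix algebra one would have $\alpha=\nu_d^2$, but we have no argument for imposing this.

Equation \eqref{zero} also has a simple reading in dS/CFT. With $G_N\sim1/N$, the phase and coupling dependence of the minimal theory combine into $(e^{i\pi}N)^{-\frac12\dim G}$, or $(-N)^{-1/16}$ on $S^4$. This is the factor obtained by gauging the higher spin currents of the O$(N)$ model \cite{GKPST}, continued by the same map $N\to-N$ that leads to the Sp$(N)$ model \cite{AHS}.

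\section{Quotients of the sphere}\label{sec:quot}

If $\Gamma\subset{\rm O}(d+2)$ is finite and acts freely, then $S^{d+1}/\Gamma$ is locally the vacuum and is another saddle. We take the internal holonomy to be trivial, so the fluctuations are the $\Gamma$-invariant tensors. Since \eqref{modes} is an identity of representations, \eqref{Ppm} holds on every such quotient with
\begin{equation}\label{KG}
K_s(\Gamma)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\chi_{s-1}(g),\qquad
C_s(\Gamma)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\big(\chi_{s-1}+\chi_{s-2}\big)(g\oplus1).
\end{equation}
The characters in the second sum are those of O$(d+3)$.

\subsection{Projective space}

In even spacetime dimensions the only quotient is $\R P^{d+1}$. The element $-1$ acts trivially on $[m,m]$, so $K_s$ is unchanged. Appendix \ref{app:dim} shows that $C_s(\Gamma)$ is again a polynomial vanishing at $s=0$. Hence \eqref{main} holds with the same $\alpha$ and $\nu_d$, and only $\beta$ can change.

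It follows that the $u(k,l)$ theories have the same phase on $\R P^{d+1}$ as on the sphere, for every cutoff. In the $q^s$ scheme the same is true of all the theories. In Einstein gravity, by contrast, \eqref{KG} gives $P=1$ on $\R P^{d+1}$, against $d+3$ on the sphere.

\subsection{Lens spaces}

Now let $d+2=2r\ge6$, and let $\Gamma$ have odd order. No product of two eigenvalues of $g$ or of $g\oplus1$ equals $-1$, so the alternating sums are again universal. The one for $C_s(\Gamma)$ telescopes to zero as in \eqref{tele}, and the one for $K_s(\Gamma)$ vanishes by appendix \ref{app:alt}. Thus \eqref{main} holds with $\nu_d=0$, and with $\alpha,\beta$ replaced by the regularized sums of \eqref{KG}.

Consider the lens space $L(p;c_1,\dots,c_r)$, where $p$ is an odd prime, $c_i\not\equiv0$, and $c_i\not\equiv\pm c_j \pmod p$ for $i\neq j$. A nontrivial element $g$ has rotation angles $\theta_i=2\pi ac_i/p$ with $1\le a\le p-1$. Put $y_i=2\cos\theta_i$ and $f(y)=\prod_i(y-y_i)$. For such $g$ the characters are purely oscillating in $s$, so even their unsigned sums are independent of the cutoff. They are (appendix \ref{app:dim})
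\begin{equation}\label{regsum}
\sum_m\chi_m(g)=\sum_i\frac{4-y_i^2}{f'(y_i)^2},\qquad \sum_m\chi_m(g\oplus1)=\sum_i\frac{2+y_i}{f'(y_i)^2},
\end{equation}
in agreement with the adjoint character of \cite{BBJ}. Substituting into \eqref{main} gives
\begin{equation}\label{lens}
P(L)=\frac1p\,P(S^{d+1})+\frac1p\sum_{g\ne1}\CP(g),\qquad
\CP(g)=\sum_i\frac{(2+y_i)\big[\sigma-\frac12(e_++o_+)(2-y_i)\big]}{f'(y_i)^2}.
\end{equation}
All the cutoff dependence is in the first term, which is the same for all these lens spaces of order $p$. They also share the same volume and local geometry. Their relative phases are therefore unaffected by the cutoff and by covariant local counterterms, even imaginary ones.

These relative phases do not vanish. For the $gl(1,\R)$ theory in five dimensions we find
\begin{equation}\label{eleven}
P\big(L(11;1,2,3)\big)-P\big(L(11;1,2,4)\big)=\frac8{11},
\end{equation}
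and for the minimal theory the difference is $\frac4{11}$. More generally, fix any odd $d+1\ge5$ and any of the theories of section \ref{sec:real}. Then for every sufficiently large prime $p$ there are two lens spaces of order $p$ whose values of $P$ differ by a non-integer. Both statements are proved in appendix \ref{app:lens}.

In odd spacetime dimensions \eqref{zero} vanishes for every theory, so the sphere alone would suggest that there is no phase. The lens spaces show that this cancellation cannot be extended to all saddles by any choice of smooth cutoff.

\appendix

\section{Characters of the Killing tensors}\label{app:char}

\subsection{Partial sums}\label{app:dim}

The characters of the traceless symmetric tensors are generated by
\begin{equation}
O_g(x)=\sum_{n\ge0}h_n(g)x^n=\frac{1-x^2}{\det(1-xg)} .
\end{equation}
The orthogonal Jacobi--Trudi formula \cite{FH} gives $\chi_m=h_m(h_m+h_{m-2})-(h_{m+1}+h_{m-1})h_{m-1}$, which we write as
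\begin{equation}\label{u}
\chi_m=u_m-u_{m-1},\qquad u_m=h_m^2-h_{m+1}h_{m-1}.
\end{equation}
Hence
\begin{equation}
H_g(q)\equiv\sum_{m\ge0}\chi_m(g)q^m=(1-q)\sum_{m\ge0}u_mq^m .
\end{equation}
For large $m$, the sequence $u_m$ obeys the linear recursion with characteristic polynomial that of $g\otimes g$. So $\chi_m$ is a sum of polynomials times $(\lambda\mu)^m$, where $\lambda,\mu$ are eigenvalues of $g$, and \eqref{parts} applies to each oscillating term. Moreover $H_g(q)\det(1-q\,g\otimes g)$ is a polynomial in $q$ and $g$.

At $g=1$ we have $h_n=(2n+d)(n+1)\cdots(n+d-1)/d!$. This polynomial vanishes at $n=-1,-2$, so $u_{-1}=u_{-2}=0$. Therefore $K_s=u_{s-1}-u_{s-2}$ is a polynomial of degree $2d-3$ that vanishes at $s=0$. For O$(d+3)$ the polynomial $h_n$ also vanishes at $n=-3$. Then $C_s=u_{s-1}-u_{s-3}$ is a polynomial of degree $2d-1$ that vanishes at $s=0$.

For projective space we need the element $(-1)\oplus1$ of O$(d+3)$. It acts on $[m,m]$ like its negative, a single reflection. For a reflection $h_n=\binom{n+d}d$, which also vanishes at $n=-1,-2,-3$, and the same argument applies.

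For $g\in{\rm SO}(2r)$ with distinct eigenvalues, partial fractions in $O_g$ give
\begin{equation}\label{weyl}
h_n(g)=\sum_i\frac{2\cos(n+r-1)\theta_i}{f'(y_i)},\qquad
h_n(g\oplus1)=\sum_i\frac{\sin(n+r-\frac12)\theta_i}{\sin(\theta_i/2)\,f'(y_i)} .
\end{equation}
These are the Weyl character formulas for SO$(2r)$ and SO$(2r+1)$, and they define $h_n$ for real $n$. A term $A\cos(n\theta+\varphi)$ in $h_n$ contributes the constant $A^2\sin^2\theta$ to $u_m$, while cross terms between different angles oscillate. By \eqref{u}, $\chi_m$ is then purely oscillating, and $H_g(1)$ is the constant part of $u_m$. This gives \eqref{regsum}.

\subsection{The alternating sum}\label{app:alt}

Let $q=t^2$ with $|t|<1$. The series $\sum u_mq^m$ is the constant term in $z$ of $(1-z^2)O_g(tz)O_g(t/z)$. Changing variables to $y=z+1/z$, we get for $g\in{\rm SO}(d+2)$
\begin{equation}
H_g(q)=\frac{1-q}{2\pi\,t^{d+2}}\int_{-2}^2dy\,\sqrt{4-y^2}\;\frac{(1+q)^2-qy^2}{\prod_\lambda(\zeta_\lambda-y)},\qquad \zeta_\lambda=t\lambda+\frac1{t\lambda},
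\end{equation}
where $\lambda$ runs over the eigenvalues of $g$. For generic $g$ we expand in partial fractions and use $\frac1{2\pi}\int dy\sqrt{4-y^2}/(\zeta_\lambda-y)=t\lambda$. This gives the rational identity
\begin{equation}
H_g(q)=\frac{1-q}{t^{d+2}}\sum_\lambda\frac{t\lambda\,\big[(1+q)^2-q\zeta_\lambda^2\big]}{\prod_{\mu\ne\lambda}(\zeta_\mu-\zeta_\lambda)} .
\end{equation}
Now set $t=i$ and $\lambda=e^{i\theta_\lambda}$, so that $\zeta_\lambda=-2\sin\theta_\lambda$ and $t\lambda=\frac12\zeta_\lambda+i\cos\theta_\lambda$. The term $\frac12\zeta_\lambda$ produces a divided difference of order $d+1\ge4$ of a cubic, which is zero. We are left with
\begin{equation}
\sum_{s\ge1}(-1)^s\chi_{s-1}(g)=-H_g(-1)=2\,i^{d+3}\sum_\lambda\frac{\zeta_\lambda^2\cos\theta_\lambda}{\prod_{\mu\ne\lambda}(\zeta_\lambda-\zeta_\mu)} .
\end{equation}

For even $d$ the terms $\lambda$ and $1/\lambda$ cancel. By continuity $H_g(-1)=0$ for every $g\in{\rm SO}(d+2)$ with $\det(1+g\otimes g)\ne0$, including $g=1$ and all elements of odd order. The right side of \eqref{FS} vanishes as well, since \eqref{weyl} at $n=1-\frac d2$ is $\sum_iy_i/f'(y_i)=0$ for $r\ge3$.

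For $d=2r-1$ the terms $\lambda$ and $1/\lambda$ add, and $\lambda=1$ does not contribute. Using $\zeta_i^2=2-2\cos2\theta_i$, we obtain
\begin{equation}
-H_g(-1)=\sum_{i=1}^r\frac{2\cos\theta_i}{\prod_{j\ne i}(2\cos2\theta_i-2\cos2\theta_j)} .
\end{equation}
By \eqref{weyl} this is $h_{1-d/2}(g^2)$, which proves \eqref{FS}. It is also $(-1)^{r-1}$ times the divided difference of $\sqrt{4-x}$ at the points $x=\zeta_i^2$. As $g\to1$ the divided difference becomes a Taylor coefficient, and
\begin{equation}
-H_1(-1)=2^{2-d}\binom{1/2}{(d-1)/2}=\nu_d .
\end{equation}

\section{Positivity of the trace}\label{app:trace}

Explicit formulas for the trace on $\CA$ are given in \cite{JM}. Its sign can be found by a short argument. By Schur's lemma the $\CA_s$ are mutually orthogonal, and on each of them the form $\tr XY$ is definite or zero. Let $E$ be the highest root vector and $m=s-1$. The element $E^m$ lies in the complexification of $\CA_s$, so it suffices to show that $\tr\bar E^mE^m>0$. The bar is the conjugation that fixes $so(d+2,\R)$.

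Project $\bar E^mE^m$ onto the center of the enveloping algebra, and let $t_m(n)$ be the eigenvalue of the projection on the highest weight $(n,0,\dots,0)$. This is a polynomial in $n$ of degree at most $2m$, invariant under the Weyl reflection $n\to-d-n$. At the singleton weight $n=1-\frac d2$ it equals $\tr\bar E^mE^m$.

For integer $n\ge0$, $t_m(n)$ is the normalized trace in the unitary representation $[n,0]$. There $\bar E=-E^\dagger$, and $E^m=0$ exactly when $n<m$. These facts determine all the zeros and the sign of the polynomial:
\begin{equation}
t_m(n)=(-1)^mb_m\prod_{j=0}^{m-1}(n-j)(n+d+j),\qquad b_m>0 .
\end{equation}
Hence $t_m(1-\frac d2)=b_m\,(\frac d2-1)_m(\frac d2+1)_m$, which is positive for $d\ge3$.

\section{Lens space sums}\label{app:lens}

We first derive \eqref{eleven}. For the $gl(1,\R)$ theory, $\CP(g)=\sum_iy_i(2+y_i)/f'(y_i)^2$. For the minimal theory it is half of this. The five numbers $2\cos(2\pi a/11)$ are the roots of $\hat f(y)=\sin(11\theta/2)/\sin(\theta/2)$, where $y=2\cos\theta$. At these roots $\hat f'(y)^2=121/[(2-y)(4-y^2)]$. Let $v,v'$ be the two roots that are not among the $y_i$. Then
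\begin{equation}
\CP(g)=\frac1{121}\sum_{\hat f(y)=0}y\,(4-y^2)^2(y-v)^2(y-v')^2 .
\end{equation}
The summand has degree $9<11$ and vanishes at $y=2$, so the sum is $\frac{11}2$ times its average over $\theta$. The averages of $y^2(4-y^2)^2$ and $y^4(4-y^2)^2$ are $4$ and $6$, which gives
\begin{equation}
\CP(g)=-\tfrac2{11}(v+v')(3+2vv').
\end{equation}
Summing over the ten nontrivial elements, we have $\sum(v+v')=-4$. For $L(11;1,2,3)$ the omitted weights are $4,5$, and $\sum vv'(v+v')=-16$. For $L(11;1,2,4)$ they are $3,5$. Because $2\cdot3+5\equiv0\pmod{11}$, the same sum is now $-16+22=6$. Thus $\sum_{g\ne1}\CP(g)$ equals $8$ and $0$ in the two cases, and \eqref{eleven} follows from \eqref{lens}.

For the general statement we use the residue method familiar from higher Dedekind sums \cite{Zag}. Fix distinct positive integers $c_1,\dots,c_r$ with $r\ge3$, and let $R(\theta)$ be $\CP(g)$ at $\theta_i=c_i\theta$. This is a rational function of $x=e^{i\theta}$ with rational coefficients. It vanishes at $x=0$ and $x=\infty$, and its poles are roots of unity whose order divides some $c_i\pm c_j$. Let $\Phi(c)$ be the constant term of its Laurent series at $\theta=0$.

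For a large prime $p$, apply the residue theorem to $pR\,dx/[x(x^p-1)]$. The nontrivial $p$-th roots of unity give $\sum_{g\ne1}\CP(g)$. At a pole $x_0\ne1$ of $R$, the number $x_0^p-1$ is prime to $p$, so the residue is divisible by $p$. At $x=1$ the residue is $\Phi(c)$ plus terms with positive powers of $p$. All other denominators are independent of $p$, so
\begin{equation}
\sum_{g\ne1}\CP(g)\equiv-\Phi(c)\pmod p .
\end{equation}
If $\Phi(c)\ne\Phi(c')$, then by \eqref{lens} the difference $P(L(p;c))-P(L(p;c'))$ has $p$ in its denominator for all large $p$.

It remains to show that $\Phi$ is not constant. Send $c_r\to\infty$ with the other weights fixed. The term $i=r$ in \eqref{lens} makes a bounded contribution to $\Phi$. Each term with $i<r$ is the product of $(y_i-y_r)^{-2}$ and a factor independent of $c_r$, whose Laurent series begins with $a_i\theta^{-2k}$. If $\sigma\ne0$, then $k=2r-4$ and every $a_i$ has the sign of $\sigma$. If $\sigma=0$, then $k=2r-5$ and every $a_i$ is negative. In both cases $k\ge1$, and
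\begin{equation}
\Phi(c)=\gamma_k\Big(\sum_{i<r}a_i\Big)c_r^{2k}+O(c_r^{2k-2}),
\end{equation}
where $\gamma_k$ is the coefficient of $\theta^{2k}$ in $(2\sin\frac\theta2)^{-4}$. All the Laurent coefficients of the cosecant at odd powers are positive, so $\gamma_k>0$. Hence $\Phi$ is unbounded, which completes the proof.

\begin{thebibliography}{99}
\bibitem{GH} G.~W. Gibbons and S.~W. Hawking, Phys. Rev. D \textbf{15} (1977) 2738; Phys. Rev. D \textbf{15} (1977) 2752.
\bibitem{Pol} J. Polchinski, ``The phase of the sum over spheres,'' Phys. Lett. B \textbf{219} (1989) 251.
\bibitem{Mal} J. Maldacena, ``Real observers solving imaginary problems,'' arXiv:2412.14014.
\bibitem{IMS} V. Ivo, J. Maldacena and Z. Sun, ``Physical instabilities and the phase of the Euclidean path integral,'' arXiv:2504.00920.
\bibitem{ST} X. Shi and G.~J. Turiaci, ``The phase of the gravitational path integral,'' arXiv:2504.00900.
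\bibitem{CSTY} Y. Chen, D. Stanford, H. Tang and Z. Yang, ``On the phase of the de Sitter density of states,'' arXiv:2511.01400.
\bibitem{ADLS} D. Anninos, F. Denef, Y.~T.~A. Law and Z. Sun, ``Quantum de Sitter horizon entropy from quasicanonical bulk, edge, sphere and topological string partition functions,'' arXiv:2009.12464.
\bibitem{Law} Y.~T.~A. Law, ``A compendium of sphere path integrals,'' arXiv:2012.06345.
\bibitem{GS} S. Giombi and Z. Sun, ``The phase of de Sitter higher spin gravity,'' arXiv:2601.15257.
\bibitem{Vas} M.~A. Vasiliev, Phys. Lett. B \textbf{243} (1990) 378; ``Nonlinear equations for symmetric massless higher spin fields in (A)dS(d),'' arXiv:hep-th/0304049.
\bibitem{ABLM} D. Anninos, C. Baracco, V.~A. Letsios and B. M\"uhlmann, ``dS$^4$ Metamorphosis,'' arXiv:2602.19812.
\bibitem{BL} C. Baracco and V.~A. Letsios, ``Sphere path integrals for fermionic gauge fields,'' arXiv:2609.19275.
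\bibitem{Let} V.~A. Letsios, ``Singletons and the Flato--Fronsdal theorem for $so(d+1,1)$,'' arXiv:2612.36103.
\bibitem{CPS} C.-M. Chang, A. Pathak and A. Strominger, ``Non-minimal higher-spin dS$_4$/CFT$_3$,'' arXiv:1309.7413.
\bibitem{LN} J. Lang and Y. Neiman, ``Higher-spin dS/CFT beyond minimal type-A, and the doubled nature of de Sitter space,'' arXiv:2608.29594.
\bibitem{Fr} C. Fronsdal, ``Singletons and massless, integral-spin fields on de Sitter space,'' Phys. Rev. D \textbf{20} (1979) 848.
\bibitem{East} M.~G. Eastwood, ``Higher symmetries of the Laplacian,'' arXiv:hep-th/0206233.
\bibitem{KV} S.~E. Konstein and M.~A. Vasiliev, ``Extended higher-spin superalgebras and their massless representations,'' Nucl. Phys. B \textbf{331} (1990) 475.
\bibitem{SlT} C. Sleight and M. Taronna, ``Higher-spin algebras, holography and flat space,'' arXiv:1609.00991.
\bibitem{BBJ} T. Basile, X. Bekaert and E. Joung, ``Twisted Flato--Fronsdal theorem for higher-spin algebras,'' arXiv:1802.03232.
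\bibitem{GKPST} S. Giombi, I.~R. Klebanov, S.~S. Pufu, B.~R. Safdi and G. Tarnopolsky, ``AdS description of induced higher-spin gauge theory,'' arXiv:1306.5242.
\bibitem{AHS} D. Anninos, T. Hartman and A. Strominger, ``Higher spin realization of the dS/CFT correspondence,'' arXiv:1108.5735.
\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer (1991), Lecture 24.
\bibitem{JM} E. Joung and K. Mkrtchyan, ``Notes on higher-spin algebras: minimal representations and structure constants,'' arXiv:1401.7977.
\bibitem{Zag} D. Zagier, ``Higher dimensional Dedekind sums,'' Math. Ann. \textbf{202} (1973) 149.
\end{thebibliography}

\end{document}
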